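\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\title{A Sharp Threshold for the Return to Stability\\ in Unbalanced Random Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the decentralized process of Roth and Vande Vate, in which a uniformly chosen blocking pair is matched at every step. The market has $n$ firms, $m\ge(1+\eps)n$ workers, and uniformly random preferences. Slow convergence of this process has been proved for constructed markets and observed in simulations of random ones.

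We find that the ability of a random market to repair itself changes sharply at $m=\frac12 n\ln n$. Suppose that one pair of the firm-optimal stable matching is dissolved. Above the threshold, the market returns to that matching in a logarithmic number of steps. Below it, with a positive probability that we compute exactly, no stable matching is reached for $\exp(\Omega(n/\ln^3 n))$ steps. If $m=O(n)$, this probability tends to one and the bound improves to $\exp(\Omega(n))$.

We also consider markets that start with everyone unmatched. Below the threshold, the same lower bounds hold with high probability. Once $m\ge n\ln^5 m$, the process stops within $O(n\ln^3 m)$ steps.
\end{abstract}

\section{Introduction}

This paper asks how long a two-sided market takes to become stable when it has no clearinghouse. The usual justification for stability in such markets is a theorem of \citet{RV}: if randomly chosen blocking pairs match one after another, a stable matching is reached with probability one. The theorem gives no useful bound on the time. \citet{AGMRV} constructed markets in which the time is exponential, and \citet{Rudov} showed that it can be exponential even after a small perturbation of a stable matching.

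These results leave open whether slow convergence is typical. Rudov's simulations suggest that it is, even in random markets with a unique stable matching. There is also reason to expect the opposite. When workers far outnumber firms, almost every firm gets its first choice in every stable matching, and few firms compete for the same worker. If one such firm loses its worker, the two only need to find each other again.

We settle this question of recovery for uniformly random markets with $n$ firms and $m\ge(1+\eps)n$ workers. The answer is governed by the number
\[
\rho=\frac{n\ln m}{2m},
\]
which equals one at $m=(\frac12+o(1))\,n\ln n$.

\medskip\noindent{\bf Dissolving one pair.}
If $\rho$ tends to a limit of at most one, the market returns to the stable matching after a number of steps of order $\ln m$. If the limit exceeds one, there are two possible outcomes. Either the market recovers just as fast, or it remains unstable for $\exp(\Omega(n^4/m^3))$ steps. The probability of the second outcome tends to the survival probability of a Poisson branching process with mean $\rho$.

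\medskip\noindent{\bf Starting from scratch.}
If $\rho\ge1+\eps$, the process started from the empty matching needs $\exp(\Omega(n^4/m^3))$ steps with high probability. So no fixed ratio of workers to firms, however large, gives polynomial convergence. A polylogarithmic ratio does: if $m\ge n\ln^5 m$, then $O(n\ln^3m)$ steps suffice.

\medskip
Some intuition for the threshold is as follows. A firm with a vacancy does not go straight to its first choice. It hires a random willing worker, then a random better one, and so on, and makes about $\ln m$ hires in all. About $n/m$ of the workers are employed, and about half of these prefer the firm to their employer. Filling one vacancy therefore creates about $\rho$ new ones.

This explains why a disturbance spreads when $\rho>1$, but not why it lasts. A large outbreak mostly removes workers from employers they rank low, so it uses up the workers who are easiest to attract. Also, a long run revisits the same preferences many times, so they cannot be treated as fresh randomness. Our analysis rests on the workers who are the first choice of exactly two firms. An outbreak separates many of them from the firm they prefer, and the other firm often takes its place. When the preferred firm returns, it creates a new vacancy. Enough of these returns come after the market has calmed down to start another outbreak.

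\subsection{Related work}

Stable matchings were introduced by \citet{GS}. \citet{Knuth} showed that satisfying blocking pairs can lead to a cycle, and \citet{RV} showed that a path to stability nevertheless exists from every matching. \citet{AGMRV} give exponential lower bounds for the random process on constructed instances, and polynomial upper bounds for a class of correlated preferences. \citet{HMP} enlarge the class on which convergence is fast. \citet{BN} and \citet{Boudreau} study the process computationally.

The closest paper to ours is \citet{Rudov}, which raises the question of recovery from small perturbations. He proves that a market with a unique stable matching can be augmented with a small number of suitably chosen agents so that recovery takes exponential time. His proof compares the process to a random walk that is biased away from the stable matching, and he examines random markets by simulation. Our results hold for the random market itself. They confirm his finding below the threshold and show that it fails above it.

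Another line of work studies the stable matchings of random markets \citep{Wilson,Knuth,Pittel}. \citet{AKL} show that imbalance makes the stable matching essentially unique and favors the short side. From Wilson and Knuth we take the device of revealing preference lists through independent draws with repetition. Chains of displacements also appear in \citet{BRR}, \citet{IM} and \citet{KP}. There agents propose in order of preference, so each displacement causes at most one more. Here the chains branch.

\subsection{Organization}

Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:proofs} contains the main argument, and Section~\ref{sec:final} lists the cases that remain open. The other proofs are in the appendices.

\section{Model}\label{sec:model}

There are $n$ firms, each with one position, and $m=m(n)$ workers. We fix $\eps\in(0,1)$ and assume throughout that $m\ge(1+\eps)n$. Every agent ranks the other side in an independent, uniformly random order, and prefers any partner to none. We write
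\[
\lambda=\frac nm,\qquad \rho=\frac{\lambda\ln m}{2},\qquad \Lambda=\lambda^3n .
\]
Limits are taken as $n\to\infty$, and \emph{with high probability} (w.h.p.) means with probability tending to one. The letter $c$ denotes a positive constant that does not depend on $n$ and may change from line to line.

A firm and a worker \emph{block} a matching if each prefers the other to their current situation. A matching without blocking pairs is \emph{stable}. We write $\mu^*$ for the firm-optimal stable matching. It is the outcome of firm-proposing deferred acceptance, in whatever order the proposals are made, and it matches every firm.

\begin{definition}[Random path to stability]
At each step a blocking pair is chosen uniformly at random and matched. The former partners of its two members become unmatched. The process stops at a stable matching, and $\tau$ is the number of steps it takes.
\end{definition}

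By the theorem of \citet{RV}, $\tau$ is almost surely finite for every market and every initial matching.

An unmatched firm is \emph{vacant}. We write $r_a$ for the rank of firm $a$'s partner in its list, with $r_a=m+1$ if $a$ is vacant. A step is a \emph{displacement} if the worker involved was matched, so that her former firm becomes vacant. Let $R\le\tau$ be the total number of displacements, and let $D$ be the number of distinct firms that are ever vacant.

It is convenient to run the process in continuous time. Every firm--worker pair has an independent Poisson clock of rate one, and is matched if its clock rings while it is blocking. This does not change the law of the sequence of matchings. A \emph{trial} of firm $a$ is a ring of the clock of a pair $(a,w)$ such that $a$ prefers $w$ to its current situation.

\begin{observation}\label{obs}
Given the past, the rank of the worker in a trial of $a$ is uniform on $\{1,\dots,r_a-1\}$. The rank $r_a$ increases only when $a$ is displaced.
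\end{observation}

\section{Main results}\label{sec:results}

In this section, probabilities refer to both the preferences and the process.

\subsection{Dissolving one pair}

For $\rho_0\in[0,\infty)$, let $Z$ be the total size of a branching process with one ancestor and Poisson$(\rho_0)$ offspring. Its extinction probability $q=\P[Z<\infty]$ is the smallest root of $q=e^{\rho_0(q-1)}$ in $[0,1]$, and $q=1$ exactly when $\rho_0\le1$. For $\rho_0=\infty$ we set $q=0$.

\begin{theorem}\label{th:recovery}
Suppose that $\rho\to\rho_0\in[0,\infty]$. Start the process from $\mu^*$ with one uniformly chosen pair dissolved.
\begin{itemize}
\item[(i)] If $\rho_0<\infty$, then for every integer $z\ge1$,
\[
\P\Big[\text{the process stops at $\mu^*$ and }\Big|\frac{\tau}{\ln m}-z\Big|<\frac12\Big]\ \longrightarrow\ \P[Z=z].
\]
\item[(ii)] If $\rho_0>1$, there is $c>0$ such that $\P[\tau\ge e^{c\Lambda}]\to1-q$.
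\end{itemize}
\end{theorem}

The limits in (i) and (ii) add up to one, so the theorem accounts for all outcomes. When $\rho\ge1$ and $n$ is large we have $m\le n\ln n$, and hence $\Lambda\ge n/\ln^3n$.

\begin{corollary}
In the setting of Theorem~\ref{th:recovery}, let $m/(n\ln n)\to\kappa\in[0,\infty]$. If $\kappa\ge\frac12$, then $\tau/\ln m$ is bounded in probability. If $\kappa<\frac12$, then $\tau\ge\exp(cn/\ln^3n)$ with a probability that has a positive limit. This limit is one if $\kappa=0$.
\end{corollary}

This is Theorem~\ref{th:recovery} with $\rho_0=1/(2\kappa)$. For example, if $m=\frac14n\ln n$, all but a vanishing fraction of the firms have their first choice in $\mu^*$. Yet dissolving a single pair leads to the slow outcome with a limiting probability of about $0.80$.

\subsection{Starting from scratch}

\begin{theorem}\label{th:slow}
Suppose that $\rho\ge1+\eps$. Start the process from the empty matching, or from any matching chosen independently of the preferences. There is $c=c(\eps)>0$ such that w.h.p.\ $\tau\ge e^{c\Lambda}$.
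\end{theorem}

\begin{theorem}\label{th:fast}
Suppose that $m\ge n\ln^5m$. Start the process from the empty matching. Then w.h.p.\ $\tau\le50\,n\ln^3m$.
\end{theorem}

Together these theorems locate the transition for the empty start within a polylogarithmic factor. We do not determine its exact position.

\section{Proof ideas and outline of analysis}\label{sec:proofs}

We first list properties that almost every market has, and then fix such a market. The central step is Proposition~\ref{prop:gap}. It gives a number $N$, linear in $n$, such that from \emph{every} initial matching the process is very unlikely to stop after exactly $N$ displacements. A run with at least $N$ displacements passes through a matching from which exactly $N$ remain. It follows that such a run is almost always very long.

We use the following forms of the Chernoff bound. They follow by comparison with a binomial variable and with a Poisson process.

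\begin{fact}\label{fact}
(a) Suppose that each attempt in a sequence, which may stop at a random point, succeeds with probability at least $p$ given the past. For $x\in(0,1)$, the probability that there are at least $k$ attempts and at most $(1-x)pk$ successes is at most $e^{-x^2pk/2}$.

(b) Suppose that certain events occur at rate at least $\nu$ until a stopping time $\sigma$. The probability that $\sigma>t$ and at most $\nu t/2$ of them occur by time $t$ is at most $e^{-\nu t/8}$.
\end{fact}

\subsection{The structure of the market}

Let $U$ be the set of the $m-n$ workers who are unmatched in $\mu^*$, and let $u_a$ be firm $a$'s favorite worker in $U$. The \emph{shortlist} of $a$ is the initial part of its list, up to and including $u_a$.

\begin{definition}
Consider a worker who appears on no shortlist in a position other than the first. She is a \emph{target} if she is the first choice of exactly one firm, called her \emph{owner}. She is \emph{contested} if she is the first choice of exactly two firms. The one she prefers is her \emph{winner} and the other is her \emph{loser}. A contested worker is \emph{open} when she is not matched to her winner. The number of contested workers is $f$.
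\end{definition}

The next lemma is a quantitative form of the fact that all stable matchings leave the same agents unmatched \citep{MW}. It uses the usual alternating-path argument.

\begin{lemma}\label{lem:paths}
If at most $b$ firms belong to blocking pairs of a matching $\mu$, then at most $b$ workers of $U$ are matched in $\mu$. In a stable matching, every firm is matched within its shortlist, every target is matched to her owner, and no contested worker is open.
\end{lemma}

\begin{proof}
Let $w_0\in U$ be matched in $\mu$. Put $a_1=\mu(w_0)$, $w_1=\mu^*(a_1)$, $a_2=\mu(w_1)$, and so on. Since $w_0$ is unmatched in $\mu^*$, this sequence has no repetitions, so it ends at a worker who is unmatched in $\mu$. Different choices of $w_0$ give disjoint sequences.

Suppose that no $a_i$ belongs to a blocking pair of $\mu$. Since $(a_1,w_0)$ does not block $\mu^*$, firm $a_1$ prefers $w_1$ to $w_0$. Since $(a_1,w_1)$ does not block $\mu$, firm $a_2$ exists and $w_1$ prefers it to $a_1$. Since $(a_2,w_1)$ does not block $\mu^*$, firm $a_2$ prefers $w_2$ to $w_1$. Continuing in this way, the sequence never ends, a contradiction. This proves the first claim.

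In a stable matching all of $U$ is therefore unmatched, so every firm $a$ prefers its partner to $u_a$. A target or contested worker can then be matched only to a firm that ranks her first. She blocks with her owner or winner unless she is matched to it.
\end{proof}

Put $\beta=\eps/(1+\eps)$, so that $1-\lambda\ge\beta$, and define
\[
C_0=1+\frac3\beta,\qquad \gamma=\frac{\eps}{20},\qquad \theta=\frac{1-\gamma}{2}e^{-C_0\lambda},\qquad \delta=\frac{\gamma e^{-C_0}}{100},\qquad s=\lceil m^\gamma\rceil,\qquad N=\lfloor\delta n\rfloor .
\]
Note that $\theta$ is bounded away from zero and that $3\delta\le\gamma\theta/10$. Choose a constant $\delta_1>0$ with $4\delta_1+\sqrt{6\delta_1/\eps}\le\delta$, and then an integer $K$ with $2e(1+\eps)^{1-K\delta_1}<1$.

\begin{lemma}\label{lem:counts}
W.h.p.\ there are at least $(1-o(1))e^{-C_0\lambda}n$ targets.
\end{lemma}

For a set $B$ of workers, call a firm \emph{$B$-crowded} if, for some $r\ge s$, more than $\gamma\theta\lambda r$ of its top $r$ choices lie in $B$.

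\begin{lemma}\label{lem:regular}
If $\rho\ge1+\eps$, then w.h.p.\ the market has the following properties.
\begin{itemize}
\item[(P1)] Every shortlist has length at most $\ln^2n$, and $f\ge c\lambda n$.
\item[(P2)] For every firm $a$ and every $r\in[s,m]$, at least $\theta\lambda r$ of the top $r$ choices of $a$ are targets who prefer $a$ to their owners.
\item[(P3)] For every set $B$ of at most $3\delta n$ workers, at most $|B|n^{-\gamma/2}$ firms are $B$-crowded.
\item[(P4)] For every firm $a$, at least $f/4$ contested workers prefer $a$ to their winners.
\item[(P5)] No set of $n$ workers contains the top $K$ choices of more than $\delta_1n$ firms.
\item[(P6)] $\sum_{w\in U}|\{a:u_a=w\}|^2\le3n/\eps$.
\end{itemize}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:market}. In the next two subsections we assume that $\rho\ge1+\eps$ and that $n$ is large, so $\lambda\ge1/\ln n$. We fix a market satisfying (P1)--(P6), and probabilities refer to the clocks alone.

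\subsection{Outbreaks in a calm market}

Call a matching \emph{calm} if at most $\delta n$ firms are vacant and at most $\delta n$ targets are not matched to their owners. Let $\sigma$ be the first time at which the matching is calm, and put $T=8K/\delta_1$. The next lemma, also proved in Appendix~\ref{app:market}, says that a run with few displacements becomes calm in constant time.

\begin{lemma}\label{lem:calm}
From every initial matching, $\P[\sigma>T\text{ and }R\le N]\le e^{-n}$.
\end{lemma}

We now show that in a calm market a disturbance is unlikely to stop at an intermediate size. The reason is that any $d$ firms, while filling their vacancies, would displace more than $d$ firms.

\begin{lemma}\label{lem:outbreak}
Suppose that initially $b\le\delta n$ targets are not matched to their owners. For every integer $d$ with $1\le d\le2\delta n$ and $b\le d\ln^4n$,
\[
\P[D=d]\le2e^{-cd}.
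\]
If $\rho\to\infty$, then also $\P[D=d]\to0$ for each fixed such $d$.
\end{lemma}

\begin{proof}
Let $h=\lfloor(1-2\gamma)\ln m\rfloor$. The \emph{early} trials of a firm are its first $h$ trials after it first becomes vacant. Take independent variables $V_{j,k}$, uniform on $(0,1]$. By Observation~\ref{obs}, we may let the $k$th early trial of the $j$th firm to become vacant go to rank $\lceil(r-1)V_{j,k}\rceil$, where $r$ is its current rank. Firms that are vacant at time zero are ordered arbitrarily.

Call $j$ \emph{exceptional} if $\prod_{k\le h}V_{j,k}\le2s/m$. The variables $-\ln V_{j,k}$ are exponential with mean one. So these events are independent and have a common probability $p_0=o(1)$. Hence
\begin{equation}\label{eq:exceptional}
\P[\text{at least $\gamma d$ of the indices $1,\dots,d$ are exceptional}]\le2^dp_0^{\gamma d}\le e^{-d}.
\end{equation}
An early trial made from a rank above $s$ multiplies the rank by at least $(1-1/s)V_{j,k}$, whether or not the worker accepts. Displacements only increase the rank, and $(1-1/s)^h\ge\frac12$. So a firm whose index is not exceptional has rank above $s$ throughout its early trials. By Lemma~\ref{lem:paths} and (P1) it ends at a rank below $s$, and therefore it makes all $h$ early trials.

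Call a target \emph{intact} if she has been matched to her owner at all times so far. Call an early trial of firm $a$ \emph{good} if, just before it, at least a fraction $(1-\gamma)\theta\lambda$ of the top $r_a-1$ choices of $a$ are intact targets who prefer $a$ to their owners. It \emph{succeeds} if it goes to one of these targets, which has conditional probability at least $(1-\gamma)\theta\lambda$. Each success makes some firm vacant for the first time, so there are at most $D$ successes.

Suppose that $D=d$ and that the event in \eqref{eq:exceptional} does not occur. Let $B$ be the set of targets that are not intact at the end. An owner loses its first choice only by becoming vacant, so $|B|\le b+d\le3\delta n$. By (P3), at most $(b+d)n^{-\gamma/2}\le\gamma d$ firms are $B$-crowded. By (P2), a firm that is neither exceptional nor $B$-crowded makes only good early trials. So there are at least $(1-2\gamma)dh$ good trials and at most $d$ successes.

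Put $\alpha=(1-2\gamma)h\cdot(1-\gamma)\theta\lambda$. Then
\[
\alpha\ge(1-6\gamma-o(1))\,e^{-C_0\lambda}\rho\ge1+\frac\eps3 .
\]
For the last inequality, note that $e^{-C_0\lambda}=1-o(1)$ if $\lambda\le(\ln m)^{-1/2}$, and that $\rho\ge\frac12(\ln m)^{1/2}$ otherwise. Fact~\ref{fact}(a) now gives
\[
\P[D=d]\le2^dp_0^{\gamma d}+\exp\big(-(1-1/\alpha)^2\alpha d/2\big).
\]
Both claims follow, since $\alpha\to\infty$ when $\rho\to\infty$.
\end{proof}

Lemma~\ref{lem:outbreak} counts distinct firms. The next lemma converts it into a statement about displacements. A \emph{spell} is a maximal interval of time during which a given firm is vacant. Every spell has a first trial, and this trial goes to a uniformly random worker.

\begin{lemma}\label{lem:after}
Fix a constant $x>0$. If the initial matching is calm and has $v$ vacant firms, then
\[
\P[v+R\ge x\lambda^2n\text{ and }R\le N]\le e^{-c\Lambda},
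\]
where $c$ may depend on $x$.
\end{lemma}

\begin{proof}
There are $v+R$ spells. As long as at most $N$ displacements have occurred, at most $2\delta n$ targets are not intact. By (P2) with $r=m$, the first trial of a spell then displaces the owner of an intact target with probability at least $(\theta-2\delta)\lambda\ge\theta\lambda/2$. So on the event in the lemma, Fact~\ref{fact}(a) gives $D\ge x\theta\Lambda/4$, except with probability $e^{-c\Lambda}$. On that event we also have $D\le v+R\le2\delta n$. Every $d\ge x\theta\Lambda/4$ satisfies $\delta n\le d\ln^4n$. It remains to sum the bound of Lemma~\ref{lem:outbreak} over $d\in[x\theta\Lambda/4,\,2\delta n]$.
\end{proof}

\subsection{Why outbreaks recur}

Open contested workers lead to later displacements, whatever the rest of the market does.

\begin{lemma}\label{lem:open}
If $k$ contested workers are open in the initial matching, then $\P[R\le k/5]\le e^{-k/20}$.
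\end{lemma}

\begin{proof}
Call a step a \emph{race} if it matches an unmatched contested worker to her winner or her loser. While she is unmatched, both pairs are blocking. So each race goes to the loser with probability $\frac12$, given the past. A loser never leaves its first choice voluntarily, and by Lemma~\ref{lem:paths} it does not have her at the end. Each race that goes to a loser is thus followed by a displacement that ends this match, so at most $R$ races go to losers.

By Lemma~\ref{lem:paths}, each of the $k$ open workers is eventually matched to her winner. That step is either a displacement or a race. If $R\le k/5$, there are therefore at least $4k/5$ races, of which at most $k/5$ go to losers. Apply Fact~\ref{fact}(a).
\end{proof}

\begin{proposition}\label{prop:gap}
(i) From every initial matching, $\P[R=N]\le e^{-c\Lambda}$.

(ii) If at least $f/8$ contested workers are open initially, then $\P[R\le N]\le e^{-c\Lambda}$.
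\end{proposition}

\begin{proof}
Call an event \emph{negligible} if its probability is at most $e^{-c\Lambda}$. By Lemma~\ref{lem:calm}, it suffices to work on the event $A=\{R\le N,\ \sigma\le T\}$. Let $v'$ be the number of vacant firms at time $\sigma$, and let $R'$ be the number of displacements after $\sigma$. Let $O$ be the set of contested workers who are open at some time in $[0,\sigma]$. Put $k=\lfloor Nf/(32m)\rfloor$. By (P1), $c\lambda^2n\le k\le f/8$.

\emph{Step 1: the event $A\cap\{|O|\ge k\}$ is negligible.}
The clock of a contested worker and her winner plays no role until she first becomes open. We may therefore take a sequence of independent Poisson clocks, and start the $j$th one for this pair when the $j$th contested worker first becomes open. Outside a negligible event, at least $e^{-T}k/2$ of the first $k$ clocks do not ring in their first $T$ units of time. On $A\cap\{|O|\ge k\}$, the corresponding workers are still open at time $\sigma$.

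We now use the strong Markov property at $\sigma$. By Lemma~\ref{lem:open}, $R'\ge e^{-T}k/10$ outside a negligible event. By Lemma~\ref{lem:after}, the event $e^{-T}k/10\le R'\le N$ is negligible. This completes Step~1. It also proves (ii), because in that case $|O|\ge f/8\ge k$ always.

\emph{Step 2: the event $A\cap\{R=N,\ |O|<k\}$ is negligible.}
By Lemma~\ref{lem:after}, applied at $\sigma$, we may assume that $v'+R'\le N/2$. At least $N-R'$ spells begin by time $\sigma$, and at most $v'$ of them are unfinished then. So at least $N/2$ spells have their first trial by time $\sigma$.

Consider such a trial, made when fewer than $f/8$ contested workers have ever been open. By (P4), with probability at least $f/(8m)$ it opens a contested worker who was never open before. If $|O|<k$, all first trials up to time $\sigma$ are of this kind, and fewer than $Nf/(32m)$ of them succeed. By Fact~\ref{fact}(a) this has probability at most $e^{-Nf/(128m)}$, which is negligible.

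Steps 1 and 2 together prove (i).
\end{proof}

\begin{corollary}\label{cor:long}
There is $c_1>0$ such that, from every initial matching, $\P[N\le R\le e^{c_1\Lambda}]\le e^{-c_1\Lambda}$.
\end{corollary}

\begin{proof}
If $R=N+j$, then exactly $N$ displacements follow the $j$th one. By the strong Markov property and Proposition~\ref{prop:gap}(i), $\P[R=N+j]\le e^{-c\Lambda}$ for every $j\ge0$. Take $c_1=c/2$ and sum over $j$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:recovery} and \ref{th:slow}}

\begin{proof}[Proof of Theorem~\ref{th:slow}]
The initial matching is independent of the preferences, so the expected number of firms that start with their first choice is at most $n/m\le1$. Hence w.h.p.\ (P1)--(P6) hold and at least $f/2$ contested workers are open initially. Proposition~\ref{prop:gap}(ii) and Corollary~\ref{cor:long} give $\tau\ge R>e^{c_1\Lambda}$ w.h.p.
\end{proof}

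For Theorem~\ref{th:recovery} we also need to describe the first few displacements. The following proposition is proved in Appendix~\ref{app:branching}.

\begin{proposition}\label{prop:branching}
In the setting of Theorem~\ref{th:recovery}, let $\rho_0<\infty$. For every fixed $z\ge1$, the event in part (i) has probability at least $\P[Z=z]-o(1)$. For every fixed $k\ge1$, $\P[D>k]\ge\P[Z>k]-o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:recovery}]
First let $\rho_0>1$. Decreasing $\eps$ if necessary, we may assume that $\rho\ge1+\eps$, so (P1)--(P6) hold w.h.p. By Lemma~\ref{lem:paths}, at most one target is initially not matched to her owner. Thus Lemma~\ref{lem:outbreak} applies to every $d\le2\delta n$.

Fix $k$. We have $\P[D>k]\ge1-q-o(1)$. This follows from Proposition~\ref{prop:branching} if $\rho_0<\infty$, and from the last claim of Lemma~\ref{lem:outbreak} if $\rho_0=\infty$. Therefore
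\[
\P[D>2\delta n]\ge1-q-\sum_{d>k}2e^{-cd}-o(1).
\]
If $D>2\delta n$, then $R\ge D-1\ge N$. Applying Corollary~\ref{cor:long} and then letting $k\to\infty$, we obtain $\liminf\P[\tau\ge e^{c_1\Lambda}]\ge1-q$.

For every $\rho_0$, each probability in the theorem now has a limit inferior at least equal to its claimed limit. The claimed limits add up to one, and any finitely many of the events are disjoint for large $n$. Hence all the limits hold.
\end{proof}

\section{Final comments}\label{sec:final}

In an unbalanced random market, having little competition in the stable matching does not make that matching easy to reach. What matters is the number of firms that one vacant firm displaces on its way up its list. Because this path has logarithmic length, the critical ratio of workers to firms is logarithmic as well.

Our results leave two ranges uncovered. For the empty start, Theorems~\ref{th:slow} and~\ref{th:fast} say nothing when $m$ lies between roughly $\frac12n\ln n$ and $n\ln^5n$. We expect fast convergence throughout this range. The obstacle is to exclude small groups of firms that keep displacing one another. We also do not treat markets with $m=(1+o(1))n$, where the shortlists are long and our count of targets fails.

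\appendix

\section{Missing proofs for the structure of the market}\label{app:market}

We generate the shortlists from independent, uniform draws of workers. The first $n$ draws are the firms' first choices. We then run deferred acceptance. Whenever a firm needs the next entry of its list, it takes the next draw, skipping workers already on its list. The algorithm ends once $n$ distinct workers have been drawn, and $U$ is the set of workers not yet drawn. Finally, we extend each firm's list in the same way until it reaches a worker of $U$.

Let $\mathcal F$ be the information revealed, including the comparisons that workers have made. Given $\mathcal F$, all agents' lists are independent and uniform among those consistent with $\mathcal F$. A target has made no comparison, and a contested worker has compared only her winner and her loser.

\begin{proof}[Proof of Lemma~\ref{lem:counts}]
During deferred acceptance, each draw is a new worker with probability at least $\beta$. During the extension, each draw lies in $U$ with probability at least $\beta$. At most $2n$ such successes are needed. So w.h.p.\ at most $k=\lceil3n/\beta\rceil$ draws are used after the first $n$.

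For $i=1,2$, let $X_i$ be the number of workers who occur exactly $i$ times in the first $n$ draws and do not occur in the next $k$. Their means are $m\binom ni m^{-i}(1-1/m)^{n+k-i}$, that is,
\[
(1+o(1))\,e^{-C_0\lambda}n\qquad\text{and}\qquad(1+o(1))\,e^{-C_0\lambda}\lambda n/2 .
\]
Changing one draw changes $X_i$ by at most two. By the bounded differences inequality, w.h.p.\ both variables are within $n^{2/3}$ of their means. If at most $k$ further draws are used, there are at least $X_1$ targets and at least $X_2$ contested workers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Recall that $\lambda\ge1/\ln n$. We use the Chernoff bounds also for sampling without replacement \citep{Hoeffding}.

(P1) The bound on $f$ follows from the estimate for $X_2$ above. For the shortlists, let $U_a$ be the set of workers left unmatched by deferred acceptance in the market without firm $a$. Letting $a$ enter last shows that $U$ is $U_a$ with one worker removed. The list of $a$ is independent of $U_a$, and $|U_a|\ge\beta m$. So with probability $1-o(1/n)$, its first $\lfloor\ln^2n\rfloor$ entries include two workers of $U_a$, and hence one of $U$.

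(P2) Condition on an outcome of $\mathcal F$ satisfying (P1) and the conclusion of Lemma~\ref{lem:counts}, and fix $a$. Each target not owned by $a$ prefers $a$ to her owner independently with probability $\frac12$. So, except with probability $e^{-n^{1/4}}$, at least $(\frac12-o(1))e^{-C_0\lambda}n$ targets do. None of them is on the shortlist of $a$, and the rest of its list is uniformly ordered. For $r\ge s$, the number of them among its top $r$ choices is therefore hypergeometric with mean at least $(1-o(1))\theta\lambda r/(1-\gamma)$. It is below $\theta\lambda r$ with probability at most $e^{-c\lambda r}\le e^{-n^{\gamma/2}}$. Take a union bound over $a$ and $r$.

(P3) Here we do not condition on $\mathcal F$. Fix $B$. The number of a firm's top $r$ choices that lie in $B$ has mean at most $3\delta\lambda r\le t/10$, where $t=\gamma\theta\lambda r$. It exceeds $t$ with probability at most $(e/10)^t\le e^{-t}$. Summing over $r\ge s$, each firm is $B$-crowded with probability at most $\exp(-n^{3\gamma/4})$, independently of the other firms. Given a size $b$, put $k=\lfloor bn^{-\gamma/2}\rfloor+1$. The probability that some set of size $b$ has $k$ crowded firms is at most
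\[
m^bn^k\exp(-kn^{3\gamma/4})\le\exp(-n^{3\gamma/4}/2),
\]
because $b\le kn^{\gamma/2}$. Take a union bound over $b$.

(P4) Given $\mathcal F$, each contested worker other than the first choice of $a$ prefers $a$ to her winner independently with probability $\frac13$. Since $f\ge cn/\ln n$, the Chernoff bound and a union bound over $a$ give the claim.

(P5) A firm's top $K$ choices lie in a given set of $n$ workers with probability at most $\lambda^K$. So (P5) fails with probability at most
\[
\binom mn2^n\lambda^{K\delta_1n}\le\big(2e\lambda^{K\delta_1-1}\big)^n,
\]
which tends to zero by the choice of $K$.

(P6) Given the run of deferred acceptance, the workers $u_a$ are independent and uniform in $U$. The sum in (P6) counts the ordered pairs $(a,a')$ with $u_a=u_{a'}$. Its mean is at most $n+n^2/(m-n)\le2n/\eps$. The indicators for distinct unordered pairs are pairwise independent, so its variance is $O(n)$. Apply Chebyshev's inequality.
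\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:calm}]
Call a firm \emph{unhappy} if it belongs to a blocking pair. We first show that a matching with at most $b=2\delta_1n$ unhappy firms is calm. Vacant firms are unhappy, so there are at most $b\le\delta n$ of them.

If firm $a$ is not matched within its shortlist, then either $a$ is unhappy or $u_a$ is matched. By Lemma~\ref{lem:paths}, at most $b$ workers of $U$ are matched. By (P6) and the Cauchy--Schwarz inequality, at most $\sqrt{3bn/\eps}$ firms $a$ have $u_a$ among them. A target who is not with her owner is either unmatched, in which case her owner is unhappy, or matched to a firm that does not have her on its shortlist. The number of such targets is therefore at most $2b+\sqrt{3bn/\eps}\le\delta n$.

So before time $\sigma$, more than $2\delta_1n$ firms are unhappy. By (P5), at least $\delta_1n$ of them have an unmatched worker among their top $K$ choices. Each such firm $a$ has a blocking partner among its top $K$ choices. Indeed, if $r_a>K$ the unmatched worker is one, and otherwise every blocking partner of $a$ is one. Hence steps that give a firm one of its top $K$ choices occur at rate at least $\delta_1n$.

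A firm makes at most $K$ such steps without being displaced in between. If $R\le N$, there are at most $K(n+N)\le2Kn$ of them in total. Since $\delta_1nT=8Kn$, Fact~\ref{fact}(b) completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:branching}}\label{app:branching}

Here $\lambda\to0$ and $\lambda\ln m\to2\rho_0$. We generate the workers' preferences from independent uniform scores $y_{w,a}\in[0,1]$, where lower is better. For a worker $w$ matched in $\mu^*$, let $y_w$ be the score of her partner.

Call a firm \emph{isolated} if its first choice receives no other proposal in deferred acceptance. Owners are isolated, so by Lemma~\ref{lem:counts} w.h.p.\ all but $o(n)$ firms are isolated. The scores of their proposals are never compared, so they are independent and uniform given the sequence of proposals. Hence w.h.p.\ $\sum_{w\notin U}y_w=(\frac12+o(1))n$. We condition on a run of deferred acceptance, including the scores of all proposals, that has these two properties. The firm whose pair is dissolved is isolated w.h.p., and we assume that it is.

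\paragraph{The path of one firm.}
Let $a$ be isolated. Its clocks play no role until it first becomes vacant, so we start them at that moment. Its clocks, the rest of its list, and its scores at the workers other than $\mu^*(a)$ are unrevealed. These data are independent for different isolated firms.

Say that $w$ is \emph{receptive} to $a$ if $w\in U$, or $w=\mu^*(a)$, or $y_{w,a}<y_w$. Say that $a$ \emph{reaches} $w$ if the clock of $(a,w)$ rings before the clocks of all receptive workers whom $a$ prefers to $w$. The \emph{solo path} of $a$ starts vacant and moves to a better receptive worker whenever her clock rings. It visits exactly the receptive workers that $a$ reaches, and it ends at $\mu^*(a)$.

There are $(1-o(1))m$ receptive workers. The $i$th best of them is visited if her first ring is the earliest among the best $i$. These events are independent and have probabilities $1/i$ \citep{Renyi}. So the solo path has $(1+o(1))\ln m$ steps, in probability. For any fixed $w\ne\mu^*(a)$, the position of $w$ relative to the other receptive workers is uniform among the positions after the first. It follows that
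\begin{equation}\label{eq:reach}
\P[a\text{ reaches }w]\le\frac{2\ln m}{m}.
\end{equation}

Call a firm $a'\ne a$ a \emph{child} of $a$ if the solo path of $a$ visits $\mu^*(a')$. Apart from $\mu^*(a)$, the visited workers are a uniform sample without replacement from the receptive workers. In probability, $(\frac12+o(1))n$ receptive workers lie outside $U$. The number of children therefore converges in distribution to Poisson$(\rho_0)$.

\paragraph{The tree of displacements.}
Fix $k$. Starting from the firm whose pair is dissolved, we explore the solo paths of firms and of their children in breadth-first order. We stop when $k$ firms have been explored or none is left. The following statements hold w.h.p.
\begin{itemize}
\item[(a)] \emph{Every child found is isolated.} By \eqref{eq:reach}, the expected number of exceptions is $o(n)\cdot2k\ln m/m=o(1)$.
\item[(b)] \emph{No explored firm $a$ reaches a worker other than $\mu^*(a)$ who was reached by an earlier explored firm.} By \eqref{eq:reach}, the expected number of exceptions is $O(k^2\ln^2m/m)$. In particular, all children found are distinct and differ from the first firm.
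\item[(c)] \emph{For each explored child $a'$, the clock of $(a',\mu^*(a'))$ does not ring before the solo path of its parent leaves $\mu^*(a')$.} A solo path stays with its $i$th best receptive worker for an exponential time of rate $i-1$, so the child's clock rings first with probability $1/i$. The expected number of exceptions is thus $O(k\lambda\sum_ii^{-2})=o(1)$.
\end{itemize}
By (a), (b) and independence, the explored tree converges in distribution to the corresponding part of the Poisson$(\rho_0)$ branching process.

\paragraph{Comparison with the process.}
Assume (a)--(c). We claim that, until an unexplored firm becomes vacant, every explored firm follows its solo path from the moment it becomes vacant, and no other firm moves. We argue by induction over the rings.

Consider a firm that still has its partner from $\mu^*$. The workers it prefers rejected it in deferred acceptance, so they are partners of firms that are not isolated. By (a) they still have those partners, and the firm cannot move.

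Now consider a trial of an explored firm $a$ at a worker $w$. Then $a$ reaches $w$. If $w=\mu^*(a)$, she is unmatched by (b) and (c), so she accepts. Otherwise, by (b), the only other explored firm that can reach $w$ is a child of $a$ whose partner in $\mu^*$ is $w$. That child stays with $w$ until $a$ takes her. So $w$ is in the same situation as in $\mu^*$, and she accepts exactly when she is receptive. This proves the claim.

If the tree has $z\le k$ firms, the process therefore stops at $\mu^*$ after $(z+o(1))\ln m$ steps, in probability. If it has more than $k$ firms, then either an unexplored firm becomes vacant only after all $k$ explored firms have, or it does so earlier. To cover both cases, we use the time order of the solo paths as follows. Choose the next firm to explore as the found but unexplored child that becomes vacant first, in place of the breadth-first choice. This choice depends only on the solo paths already explored, so (a)--(c) and the claim hold as before. The numbers of children of the successively explored firms are still asymptotically independent and Poisson$(\rho_0)$, so more than $k$ firms are found with probability $\P[Z>k]+o(1)$. With this order, all $k$ explored firms become vacant before any unexplored one, and then one more firm does. Hence $D>k$. \qed

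\section{Proof of Theorem \ref{th:fast}}\label{app:fast}

We show that the pairs used by the process form a forest with small components. On such a forest there can be only a few displacements.

\begin{lemma}\label{lem:forest}
Suppose that all pairs matched during some initial part of a run are edges of a forest. During that part, a firm whose component contains $k$ firms is displaced at most $2(k-1)$ times.
\end{lemma}

\begin{proof}
Root the component at the given firm. For a worker $w$, let $x_w$ be the number of times her parent is displaced from her. For a firm $a$ other than the root, let $x_a$ be the number of times it leaves its parent for a better worker.

If $w$ has no children, then $x_w=0$. Otherwise, once her parent is displaced, it can return only after one of her children has left her voluntarily. So $x_w\le1+\sum_ax_a$, where the sum is over her children.

Once a firm $a$ has left its parent, it can return only after being displaced from a better worker, who is one of its children. So $x_a\le1+\sum_wx_w$, where the sum is over its children.

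By induction, the number of displacements of the root is at most the number of other firms plus the number of workers who have children. Each of these is at most $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fast}]
Call a trial \emph{fresh} if the firm has not tried that rank before. For each firm $a$ take an independent, uniform ordering $\pi_a$ of the workers, and assign the worker $\pi_a(j)$ to the rank used in its $j$th fresh trial. This generates the firms' lists with the correct law.

Let $L=\lceil20\ln^2m\rceil$, and let $H$ be the bipartite graph that joins each firm $a$ to $\pi_a(1),\dots,\pi_a(L)$. Put $\eta=nL^2/m=O(1/\ln m)$. The expected number of cycles in $H$ is at most
\[
\sum_{j\ge2}n^jm^j(L/m)^{2j}=\sum_{j\ge2}\eta^j=o(1).
\]
A firm shares a neighbor with another given firm with probability at most $L^2/m$, whatever the neighbors of the latter are. Counting spanning trees on sets of $k=\lceil\ln m\rceil$ firms, the probability that some component has at least $k$ firms is at most
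\[
\binom nkk^{k-2}(L^2/m)^{k-1}\le en(e\eta)^{k-1}=o(1).
\]
So w.h.p.\ $H$ is a forest whose components have fewer than $\ln m$ firms each.

Run the process until it stops or some firm has made $L$ fresh trials. Up to then it uses only edges of $H$. On the event just described, Lemma~\ref{lem:forest} shows that each firm is displaced at most $2\ln m-2$ times. A fresh trial can be rejected only by a worker who has another neighbor in $H$. So each firm has at most $\ln m$ rejected fresh trials.

For a given firm, let $u$ be the number of untried ranks that are better than its current rank. A fresh trial is uniform among these ranks. Call it \emph{halving} if it goes to one of the best $\lceil u/2\rceil$, which has conditional probability at least $\frac12$. An accepted halving trial reduces $u$ to less than $u/2$, and $u$ increases only when the firm is displaced. The number of halving trials of the firm is therefore at most
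\[
2\ln m\,(\log_2m+1)+\ln m\le L/4 .
\]
By Fact~\ref{fact}(a), the probability that some firm makes $L$ fresh trials with so few halving ones is at most $ne^{-L/16}=o(1)$.

So w.h.p.\ the entire run takes place in $H$. A firm makes at most $L$ steps without being displaced in between. Hence $\tau\le n\cdot2\ln m\cdot L\le50\,n\ln^3m$.
\end{proof}

\end{document}
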